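\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\epsilon}{\varepsilon}

\title{One can magnitude the shape of an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Kac's question for Leinster's magnitude function. We show that every ellipse, of any eccentricity, is determined by its magnitude function among all compact connected subsets of the plane. No regularity is assumed. In $\R^3$, every ellipsoid is determined among smooth convex bodies. Both results follow from a sharp inequality between the slope of the magnitude function at $R=0$ and its linear term at $R=\infty$, in which equality holds only for ellipses and ellipsoids. In the plane the inequality rests on a lower bound for the boundary term of the magnitude of an arbitrary continuum.
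\end{abstract}

\maketitle

\section{Introduction}

Leinster's \emph{magnitude} \cite{leinster} is an isometry invariant which measures the effective number of points of a metric space. For a finite set in $\R^n$ it is the sum of the entries of the inverse of the matrix $(\e^{-|x-y|})_{x,y}$. For a nonempty compact set $X\subset\R^n$ it is the supremum of the magnitudes of the finite subsets \cite{meckes1}. The \emph{magnitude function} of $X$ is $\M_X(R):=\mathrm{mag}(RX)$, $R>0$.

Leinster and Willerton \cite{leinwill} conjectured that $\M_X$ is a polynomial whose coefficients are multiples of the intrinsic volumes $V_k(X)$ when $X$ is convex. This is false \cite{barcarbs}, but an asymptotic version holds for smooth compact domains. It was found by Gimperlein and Goffeng \cite{gimpgoff} in odd dimensions, and by Gimperlein, Goffeng and Louca \cite[Theorems 1.1 and 6.6]{ggl} in all dimensions. As $R\to\infty$,
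\begin{align}
\M_X(R)&=\frac{|X|}{2\pi}R^2+\frac{3P(X)}{4\pi}R+O(1), &&n=2,\label{exp2}\\
\M_X(R)&=\frac{|X|}{8\pi}R^3+\frac{P(X)}{4\pi}R^2+\frac{R}{2\pi}\int_{\partial X}H\,\rd S+O(1), &&n=3.\label{exp3}
\end{align}
Here $|X|$ is the volume, $P(X)$ the perimeter and $H$ the average of the principal curvatures.

These formulas led the authors of \cite{ggl} to the analogue of Kac's question \cite{kac}: which sets are determined by their magnitude function? Balls are determined among smooth domains, by the isoperimetric inequality \cite[Proposition 3.3]{ggl}. A ball with a spherical cavity need not be, by an example of Meckes in odd dimensions \cite[Remark 3.4]{ggl}. For generic finite metric spaces, see O'Hara \cite{ohara}. In dimension $n\geq2$ we know of no earlier affirmative answer for a convex body other than a ball.

The natural next case is the ellipse. For the Laplace spectrum, Hezari and Zelditch \cite{hz} showed that ellipses of small eccentricity are determined among smooth domains. For magnitude we obtain all ellipses, and the competitors may be arbitrarily rough. Throughout, ellipses and ellipsoids are closed and solid, and they have nonempty interior unless they are called degenerate.

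\begin{thm}
\label{main}
\leavevmode
\begin{enumerate}
\item[a)] Let $E\subset\R^2$ be an ellipse and let $X\subset\R^2$ be compact and connected. If $\M_X=\M_E$, then $X$ is congruent to $E$.
\item[b)] Let $E\subset\R^3$ be an ellipsoid and let $X\subset\R^3$ be a convex body with smooth boundary. If $\M_X=\M_E$, then $X$ is congruent to $E$.
\end{enumerate}
\end{thm}

The new feature of the proof is that it compares the two ends $R\to0$ and $R\to\infty$ of the magnitude function. In the plane just three numbers are used: two coefficients at infinity and the slope at zero.

We do not settle the inverse problem for general domains, or for general convex bodies. We remove the connectedness assumption in a) only for smooth competitors and axis ratio at most $5$, see Proposition \ref{disconnected}.

\section{Overview and main results}

A \emph{continuum} is a nonempty compact connected set. For a nonempty compact set $X\subset\R^2$ we put
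$$\beta(X):=\liminf_{R\to\infty}\frac1R\Big(\M_X(R)-\frac{|X|}{2\pi}R^2\Big).$$
By \cite[Theorem 1]{barcarbs}, $|X|=\lim_{R\to\infty}2\pi\M_X(R)/R^2$. Hence $\beta(X)$ depends only on $\M_X$. So does
$$\M_X'(0):=\lim_{R\to0^+}\frac{\M_X(R)-1}{R},$$
which exists by Lemma \ref{slope}. Theorem \ref{main} is deduced from the following comparison.

\begin{thm}
\label{sharp}
\leavevmode
\begin{enumerate}
\item[a)] Let $X\subset\R^2$ be a continuum with more than one point. Then
$$\M_X'(0)\leq\frac{\pi}{3}\,\beta(X),$$
with equality if and only if $X$ is an ellipse.
\item[b)] Let $X\subset\R^3$ be a convex body with smooth boundary. Then $\M_X'(0)$ is at most the coefficient of $R$ in \eqref{exp3}, with equality if and only if $X$ is an ellipsoid.
\end{enumerate}
\end{thm}

\begin{example}
For the unit disk, $\M'(0)=\pi/2$ and $\beta=3/2$. For the unit ball in $\R^3$, $\M(R)=\frac16R^3+R^2+2R+1$ by \cite{barcarbs}, and both quantities in b) equal $2$.
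\end{example}

\begin{example}
\label{segment}
A segment of length $L$ has $\M(R)=1+LR/2$ by \cite{leinwill}, so the inequality in a) is strict. Two points at distance $L$ have $\M(R)=1+\tanh(LR/2)$. Here $\M'(0)=L/2$ and $\beta=0$, so the inequality can fail for disconnected sets.
\end{example}

The two ends of the magnitude function are linked by the first intrinsic volume of the convex hull. Let $\rd\theta$ be the invariant probability measure on $S^{n-1}$, and define $\kappa_n$ by $|x|=\kappa_n\int|x\cdot\theta|\,\rd\theta$. If $K$ is a compact convex set with support function $h$, then
$$V_1(K)=\kappa_n\int\big(h(\theta)+h(-\theta)\big)\,\rd\theta .$$
In the plane $V_1(K)=P(K)/2$, where the perimeter of a segment is understood as twice its length. For a smooth convex body in $\R^3$ one has $V_1(K)=\frac1\pi\int_{\partial K}H\,\rd S$.

\begin{thm}[Small scales]
\label{small}
Let $X\subset\R^n$ be nonempty and compact, and $K=\conv X$. Then $\M_X'(0)\leq V_1(K)/2$. Moreover:
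\begin{enumerate}
\item[a)] Equality holds if $X$ is an ellipsoid.
\item[b)] If equality holds, then $K$ is a possibly degenerate ellipsoid.
\item[c)] If equality holds, $n=2$ and $K$ has nonempty interior, then $X=K$.
\end{enumerate}
\end{thm}

\begin{thm}[Large scales]
\label{large}
Every continuum $X\subset\R^2$ satisfies
$$\beta(X)\geq\frac{3}{4\pi}\,P(\conv X).$$
\end{thm}

By \eqref{exp2}, Theorem \ref{large} is sharp for every smooth convex body.

We now describe the proofs and their relation to earlier work. Section \ref{sec:geometry} derives the geometric statements from Theorems \ref{small} and \ref{large}.

Section \ref{sec:small} proves Theorem \ref{small}. The slope at zero is the maximal distance energy of a signed measure of mass one. This was conjectured by Roff and Willerton \cite[Conjecture 6.2]{roffwill} and proved by Pendyala \cite[Theorem 3.1]{pendyala}. The maximal energy was computed for balls in \cite{hnw}, and for ellipsoids by Carando, Galicer and Pinasco \cite{cgp}. The bound by mean width goes back to \cite{cgp} and, for magnitude, to Meckes \cite{meckes20}. What we need beyond these results is the equality case. We obtain it from the moment conditions for the Radon transform, which Boman \cite{boman} used in a similar way to characterize ellipsoids. In particular, the slope $V_1/2$ proposed for convex bodies in \cite[Conjecture 5]{meckes20} occurs only for ellipsoids.

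Section \ref{sec:large} proves Theorem \ref{large}. The pseudodifferential calculus of \cite{ggl} is not available for a rough set. We replace it by a Wiener--Hopf argument on each line, combined with the slicing method from the theory of $\Gamma$-convergence \cite{braides}. A continuum may contain filaments of zero area, which its distributional perimeter does not see but which enlarge its convex hull. They have to be counted twice, as in the connected perimeter of \cite{dmnp}. The argument works because, on a line, an isolated point costs $\pi$ while the two ends of an interval together cost $3$.

Section \ref{sec:remarks} contains a stability estimate and two open problems.

\section{Geometry of the magnitude function}
\label{sec:geometry}

\subsection{The comparison of the two ends}

\begin{proof}[Proof of Theorem \ref{sharp}]
a) Let $K=\conv X$. Theorems \ref{small} and \ref{large} give
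\begin{equation}
\label{chain}
\M_X'(0)\leq\frac{P(K)}{4}\leq\frac\pi3\,\beta(X).
\end{equation}
If $X$ is an ellipse, both inequalities are equalities, by Theorem \ref{small} a) and \eqref{exp2}. Conversely, suppose that $\M_X'(0)=\frac\pi3\beta(X)$. By Example \ref{segment}, $X$ is not a segment, so $K$ has nonempty interior. The first inequality in \eqref{chain} is an equality. By Theorem \ref{small} b) and c), $X=K$ is an ellipse.

b) The coefficient of $R$ in \eqref{exp3} equals $V_1(X)/2$, so the claim is Theorem \ref{small}.
\end{proof}

\subsection{Ellipses and ellipsoids}

\begin{proof}[Proof of Theorem \ref{main}]
a) The numbers $|X|$, $\beta(X)$ and $\M_X'(0)$ agree with those of $E$. By Theorem \ref{sharp} a), $X$ is an ellipse. By \eqref{exp2} it has the same area and perimeter as $E$. An ellipse with semiaxes $r\e^{t}$ and $r\e^{-t}$ has area $\pi r^2$ and perimeter
$$r\int_0^{2\pi}\big(\e^{2t}\cos^2\varphi+\e^{-2t}\sin^2\varphi\big)^{1/2}\,\rd\varphi .$$
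This is an even and strictly convex function of $t$. Hence area and perimeter determine $r$ and $|t|$.

b) By Theorem \ref{sharp} b), $X$ is an ellipsoid. By \eqref{exp3} it has the same intrinsic volumes $V_1,V_2,V_3$ as $E$. Petrov and Tarasov \cite{petrov} proved that two ellipsoids in $\R^3$ with the same intrinsic volumes are congruent.
\end{proof}

\subsection{Disconnected competitors}

For a smooth compact domain $X\subset\R^2$, the two terms following those in \eqref{exp2} are nonzero universal multiples of $\int_{\partial X}H\,\rd S=2\pi\chi(X)$ and of $R^{-1}\int_{\partial X}H^2\,\rd S$. See \cite[Theorems 1.1 and 6.6]{ggl}, where the second is obtained by computer algebra. We use them only in the next statement.

\begin{prop}
\label{disconnected}
An ellipse with semiaxes $b\leq a\leq5b$ is determined by its magnitude function among all smooth compact planar domains, connected or not.
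\end{prop}

\begin{proof}
Let $\M_X=\M_E$, and let $N$ be the number of boundary curves of $X$. Since $\chi(X)=1$, the number $N$ is odd. Each boundary curve has total absolute curvature at least $2\pi$. The Cauchy--Schwarz inequality therefore gives
$$4\pi^2N^2\leq P(X)\int_{\partial X}H^2\,\rd S=P(E)\int_{\partial E}H^2\,\rd S .$$
Center $E$ at the origin and let $h$ be its support function. The radius of curvature of $\partial E$ is $a^2b^2/h^3$. With $q=\frac12(a/b+b/a)\leq2.6$ we obtain
$$N^2\leq\frac{\int h\,\rd\theta\int h^3\,\rd\theta}{a^2b^2}\leq\frac{\int h^2\,\rd\theta\,\big(\int h^4\,\rd\theta\big)^{1/2}}{a^2b^2}=q\sqrt{\frac{3q^2-1}{2}}<9 .$$
So $N=1$. Then $X$ is connected, and Theorem \ref{main} applies.
\end{proof}

\section{Signed measures and the magnitude at small scales}
\label{sec:small}

Let $X\subset\R^n$ be nonempty and compact. Write $\mathcal{W}(X)$ for the set of finite signed Borel measures on $X$ of total mass one. By \cite{meckes1},
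\begin{equation}
\label{dual}
\frac1{\M_X(R)}=\inf_{w\in\mathcal{W}(X)}\iint\e^{-R|x-y|}\,\rd w(x)\,\rd w(y).
\end{equation}
For a finite signed measure $w$ on $X$, put $I(w):=\iint|x-y|\,\rd w(x)\,\rd w(y)$. The \emph{maximal energy} of $X$ is $\en(X):=\sup_{w\in\mathcal{W}(X)}I(w)$.

\subsection{An identity for the energy}

Let $h$ be the support function of $K=\conv X$, and put $a(\theta)=-h(-\theta)$ and $b(\theta)=h(\theta)$. For $w\in\mathcal{W}(X)$ and $a(\theta)\leq t\leq b(\theta)$, define
$$\psi_w(\theta,t):=w(\{x:x\cdot\theta\leq t\})-\tfrac12,\qquad\|\psi_w\|^2:=\int\!\!\int_{a(\theta)}^{b(\theta)}\psi_w(\theta,t)^2\,\rd t\,\rd\theta .$$

\begin{lem}
For $w\in\mathcal{W}(X)$, $\theta\in S^{n-1}$ and $q\in C^1(\R)$,
\begin{align}
I(w)&=\tfrac12V_1(K)-2\kappa_n\|\psi_w\|^2,\label{defect}\\
\int q(x\cdot\theta)\,\rd w(x)&=\frac{q(a(\theta))+q(b(\theta))}{2}-\int_{a(\theta)}^{b(\theta)}q'(t)\,\psi_w(\theta,t)\,\rd t .\label{moments}
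\end{align}
\end{lem}

\begin{proof}
Fix $\theta$ and put $F=\psi_w(\theta,\cdot)+\frac12$. For $s,s'\in[a,b]$ we have
$$|s-s'|=\int_a^b\big(1_{s\leq t}+1_{s'\leq t}-2\cdot1_{s\leq t}1_{s'\leq t}\big)\,\rd t .$$
Since $w$ has mass one, it follows that
$$\iint|(x-y)\cdot\theta|\,\rd w(x)\,\rd w(y)=2\int_a^bF(1-F)\,\rd t=\frac{b-a}{2}-2\int_a^b\psi_w^2\,\rd t .$$
Integration against $\kappa_n\,\rd\theta$ gives \eqref{defect}. For \eqref{moments}, integrate the identity $q(s)=q(b)-\int_a^bq'(t)1_{s\leq t}\,\rd t$ with $s=x\cdot\theta$ against $w$.
\end{proof}

In particular $\en(X)\leq V_1(K)/2<\infty$. We include a short proof of the next lemma, following \cite{pendyala}.

\begin{lem}[{\cite[Theorem 3.1]{pendyala}}]
\label{slope}
$\M_X'(0)=\en(X)$.
\end{lem}

\begin{proof}
By homogeneity, $I(w)\leq\en(X)\,w(X)^2$ whenever $w(X)\neq0$. By continuity this holds for every signed measure $w$. So the kernel $\en(X)-|x-y|$ is positive semidefinite. By the Schur product theorem, so is $\e^{R(\en(X)-|x-y|)}-1$. Now \eqref{dual} gives $\M_X(R)\leq\e^{R\en(X)}$.

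In the other direction, \eqref{dual} gives $1/\M_X(R)\leq1-RI(w)+O(R^2)$ for each fixed $w\in\mathcal{W}(X)$. Let $R\to0$, and then take the supremum over $w$.
\end{proof}

\subsection{The case of equality}

In this subsection $\hat w(\xi)=\int\e^{-ix\cdot\xi}\,\rd w(x)$. Let $W_n$ be the distribution on $\R^n$ with $\hat W_n(\xi)=\cos|\xi|$. It is the wave kernel at time one, and so it is supported in the closed unit ball $B$. In the plane, Poisson's formula gives
\begin{equation}
\label{poisson}
W_2(x)=\frac{1}{2\pi}\,\partial_t\big(t^2-|x|^2\big)^{-1/2}\Big|_{t=1}=-\frac1{2\pi}\big(1-|x|^2\big)^{-3/2},\qquad|x|<1 .
\end{equation}
Thus $W_2$ is supported on the whole disk.

\begin{proof}[Proof of Theorem \ref{small}]
The inequality follows from \eqref{defect} and Lemma \ref{slope}. They also show that equality holds if and only if there are $w_j\in\mathcal{W}(X)$ with $\|\psi_{w_j}\|\to0$.

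a) After a translation, $X=AB$ for a symmetric matrix $A$, and $h(\theta)=|A\theta|$. Let $\rho$ be a smooth radial probability density supported in $B$, and let $0<\delta<\frac12$. The function with Fourier transform $\cos((1-\delta)|\xi|)\,\hat\rho(\delta\xi)$ is smooth, is supported in $B$ and has integral one. Let $w\in\mathcal{W}(X)$ be the image under $A$ of the measure with this density. Then
$$\hat w(r\theta)=\cos\big((1-\delta)rh(\theta)\big)\,\hat\rho(\delta rA\theta),\qquad r\in\R .$$
So the image of $w$ under $x\mapsto x\cdot\theta$ is the convolution of two probability measures. The first gives mass $\frac12$ to each of the points $\pm(1-\delta)h(\theta)$. The second is supported in $[-\delta h(\theta),\delta h(\theta)]$. Hence $|\psi_w|\leq\frac12$, and $\psi_w(\theta,t)=0$ for $|t|<(1-2\delta)h(\theta)$. Therefore $\|\psi_w\|^2\leq\delta\max h$, and we let $\delta\to0$.

b) Suppose that $\|\psi_{w_j}\|\to0$. Apply \eqref{moments} with $q(t)=t^k$. It shows that the homogeneous polynomials $\theta\mapsto\int(x\cdot\theta)^k\,\rd w_j(x)$ converge in $L^2(S^{n-1})$ to $(a^k+b^k)/2$. They lie in a finite-dimensional space. So $(a^k+b^k)/2$ is the restriction of a homogeneous polynomial of degree $k$.

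For $k=1$ this says that $(a+b)/2=m\cdot\theta$ for some $m\in\R^n$. Translate $X$ and the $w_j$ by $-m$, which does not change $\|\psi_{w_j}\|$. Then $-a=b=h\geq0$. The case $k=2$ now shows that $h^2$ is a nonnegative quadratic form. Hence $h(\theta)=|A\theta|$ for a symmetric matrix $A$, and $K=AB$.

c) We continue with the notation of b), where $A$ is now invertible. Formula \eqref{moments} with $q(t)=\e^{-irt}$, $r\geq0$, gives
$$\int\big|\hat w_j(r\theta)-\cos(r|A\theta|)\big|\,\rd\theta\leq Cr\|\psi_{w_j}\|,$$
with $C$ independent of $r$ and $j$. So $\hat w_j\to\cos|A\xi|$ as tempered distributions. This means that $w_j$ converges to the image of $W_2$ under $A$. The limit is supported in the closed set $X$, and by \eqref{poisson} its support is $K$. Thus $X=K$.
\end{proof}

\section{The boundary term for an arbitrary continuum}
\label{sec:large}

In this section the Fourier transform is normalized to be unitary, and $0<\epsilon\leq1$. For $f\in H^{3/2}(\R^d)$ with $d=1$ or $2$, put
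$$\|f\|_\epsilon^2:=\int\sigma_\epsilon(\xi)\,|\hat f(\xi)|^2\,\rd\xi,\qquad\sigma_\epsilon(\xi):=(1+\epsilon^2|\xi|^2)^{3/2}.$$
Functions in $H^{3/2}(\R^d)$ are taken real-valued and continuous. Meckes's description of magnitude as a capacity \cite{meckes} states that, for nonempty compact $X\subset\R^2$,
\begin{equation}
\label{capacity}
\M_X(1/\epsilon)=\frac{1}{2\pi\epsilon^2}\,\min\big\{\|f\|_\epsilon^2:f\in H^{3/2}(\R^2),\ f=1\text{ on }X\big\}.
\end{equation}

\subsection{Localization}

A \emph{partition} will mean a finite family of real functions $\chi_i\in\R+C_c^\infty(\R^d)$ with $\sum_i\chi_i^2=1$. Given disjoint compact sets $C_1,\dots,C_k$, there is a partition $\chi_0,\dots,\chi_k$ such that, for $i\geq1$, $\chi_i=1$ on $C_i$ and $\chi_i$ is supported in a prescribed neighborhood of $C_i$. To see this, take $\varphi_i\in C_c^\infty$ with disjoint supports and $\varphi_i=\pi/2$ on $C_i$. Then put $\chi_i=\sin\varphi_i$ and $\chi_0=\cos\sum_i\varphi_i$.

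The next lemma is a version of the IMS localization formula.

\begin{lem}
\label{ims}
For every partition there is a constant $C$, independent of $\epsilon$ and $f$, such that
$$\sum_i\|\chi_if\|_\epsilon^2\leq(1+C\epsilon^2)\,\|f\|_\epsilon^2 .$$
\end{lem}

\begin{proof}
By density we may take $f$ in the Schwartz class. With $A=\sigma_\epsilon(D)$ we have
$$\sum_i\chi_iA\chi_i=A-\tfrac12\sum_i[\chi_i,[\chi_i,A]].$$
Constants do not contribute to the commutators. It therefore suffices to consider $\chi(x)=\int c(\eta)\e^{ix\cdot\eta}\,\rd\eta$ with $c$ in the Schwartz class. The Fourier transform of $[\chi,[\chi,A]]f$ at $\xi$ is
$$\iint c(\eta)c(\eta')\big(\sigma_\epsilon(\xi)-\sigma_\epsilon(\xi-\eta)-\sigma_\epsilon(\xi-\eta')+\sigma_\epsilon(\xi-\eta-\eta')\big)\hat f(\xi-\eta-\eta')\,\rd\eta\,\rd\eta' .$$
Since $|\nabla^2\sigma_\epsilon(\xi)|\leq C\epsilon^2(1+\epsilon|\xi|)$, the second difference is bounded by
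$$C\epsilon^2|\eta||\eta'|(1+|\eta|+|\eta'|)(1+\epsilon|\xi|).$$
By the Cauchy--Schwarz inequality in $\xi$,
$$|\langle[\chi,[\chi,A]]f,f\rangle|\leq C\epsilon^2\|\hat f\|_{L^2}\,\|(1+\epsilon|\xi|)\hat f\|_{L^2}\leq C\epsilon^2\|f\|_\epsilon^2 .\qedhere$$
\end{proof}

\subsection{Wiener--Hopf factorization on a line}

For a compact set $S\subset\R$ and a real $\chi\in\R+C_c^\infty(\R)$, define
$$D_\epsilon(S,\chi):=\frac1\epsilon\inf\Big\{\|g\|_\epsilon^2-\int_S\chi^2:g\in H^{3/2}(\R),\ g=\chi\text{ on }S\Big\}.$$
This is nonnegative, because $\|g\|_\epsilon\geq\|g\|_{L^2}$.

\begin{lem}
\label{line}
\leavevmode
\begin{enumerate}
\item[a)] If $S$ has at least $k$ connected components, then $\liminf_{\epsilon\to0}D_\epsilon(S,1)\geq2k$.
\item[b)] If $S$ has finitely many components, then
$$\liminf_{\epsilon\to0}D_\epsilon(S,\chi)\geq\frac32\sum_{p\in\partial S}m(p)\chi(p)^2,$$
where $m(p)=2$ if $p$ is an isolated point of $S$, and $m(p)=1$ otherwise.
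\end{enumerate}
\end{lem}

\begin{proof}
a) Let $k\geq1$ and $g=1$ on $S$. Since $\sigma_\epsilon\geq1+\epsilon^2\xi^2$,
$$\frac{\|g\|_\epsilon^2-|S|}{\epsilon}\geq\frac1\epsilon\int_{\R\setminus S}\big(g^2+\epsilon^2g'^2\big).$$
Each of the two unbounded components of $\R\setminus S$ contributes at least $1$. A bounded component of length $L$ contributes at least $2\tanh(L/2\epsilon)$, which tends to $2$. There are at least $k-1$ bounded components.

b) Comparison with one fixed admissible function shows that the infimum may be restricted to $g$ with $\|g\|_\epsilon\leq C$, where $C$ is independent of $\epsilon$. Choose a partition consisting of $\zeta_*$ and functions $\zeta_p$, $p\in\partial S$. We require that $\zeta_p(p)=1$, and that $\zeta_p$ be supported in an interval which contains no other point of $\partial S$. By Lemma \ref{ims},
$$\|g\|_\epsilon^2\geq\int_S\zeta_*^2\chi^2+\sum_{p\in\partial S}\|\zeta_pg\|_\epsilon^2-O(\epsilon^2).$$
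So it suffices to show that $u=\zeta_pg$ and $\phi=\zeta_p\chi$ satisfy, uniformly in $g$,
\begin{equation}
\label{local}
\|u\|_\epsilon^2\geq\int_S\phi^2+\tfrac32m(p)\,\epsilon\,\chi(p)^2-O(\epsilon^2).
\end{equation}

If $p$ is isolated, then $\int_S\phi^2=0$. Fourier inversion and the Cauchy--Schwarz inequality give
$$\chi(p)^2=u(p)^2\leq\frac{\|u\|_\epsilon^2}{2\pi}\int_\R\frac{\rd\xi}{\sigma_\epsilon(\xi)}=\frac{\|u\|_\epsilon^2}{\pi\epsilon}.$$
This implies \eqref{local}, since $\pi>3$.

Otherwise we may assume, after a translation and a reflection, that $p=0$ is the right endpoint of an interval in $S$. Then $u=\phi$ on $(-\infty,0]$. Let $T$ be the Fourier multiplier $(1+i\epsilon\xi)^{3/2}$, so that $\|u\|_\epsilon=\|Tu\|_{L^2}$. The symbol of $T$ is holomorphic and polynomially bounded in the lower half-plane. By the Paley--Wiener theorem, $T$ preserves support in $[0,\infty)$. Hence $Tu=T\phi$ on $(-\infty,0)$. Since $\phi\in C_c^\infty$, we have $T\phi=\phi+\frac32\epsilon\phi'+O(\epsilon^2)$ in $L^2(\R)$. Therefore
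$$\|u\|_\epsilon^2\geq\int_{-\infty}^0|T\phi|^2=\int_{-\infty}^0\phi^2+\tfrac32\epsilon\,\phi(0)^2+O(\epsilon^2),$$
which is \eqref{local}.
\end{proof}

\subsection{From lines to the convex hull}

\begin{proof}[Proof of Theorem \ref{large}]
We may assume that $\beta(X)<\infty$ and that $X$ has more than one point. Put $\Lambda=2\pi\beta(X)$. By \eqref{capacity} there are $\epsilon_j\to0$ and $f_j\in H^{3/2}(\R^2)$, equal to $1$ on $X$, with
$$\frac{\|f_j\|_{\epsilon_j}^2-|X|}{\epsilon_j}\longrightarrow\Lambda .$$
In particular $\|f_j\|_{\epsilon_j}$ is bounded. We have to show that $P(\conv X)\leq\frac23\Lambda$.

For a unit vector $\nu$ and $y\in\nu^\perp$, let $\ell^\nu_y$ be the line $y+\R\nu$. Put $X^\nu_y=X\cap\ell^\nu_y$, regarded as a subset of $\R$. Since $\sigma_\epsilon(\xi)\geq\sigma_\epsilon(\xi\cdot\nu)$, Plancherel's theorem gives, for $\chi\in\R+C_c^\infty(\R^2)$,
\begin{equation}
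\label{slicing}
\frac1{\epsilon_j}\Big(\|\chi f_j\|_{\epsilon_j}^2-\int_X\chi^2\Big)\geq\int_{\nu^\perp}\frac1{\epsilon_j}\Big(\big\|\chi f_j|_{\ell^\nu_y}\big\|_{\epsilon_j}^2-\int_{X^\nu_y}\chi^2\Big)\,\rd y .
\end{equation}
The integrand is at least $D_{\epsilon_j}(X^\nu_y,\chi|_{\ell^\nu_y})\geq0$, so Fatou's lemma applies to it.

\smallskip
\emph{Step 1: the structure of the slices.} Take $\chi=1$ in \eqref{slicing} and use Lemma \ref{line} a). For every $\nu$, the number of components of $X^\nu_y$ is then bounded by an integrable function of $y$. So almost every slice is a finite union of intervals and points. Moreover $1_X\in BV(\R^2)$, by the characterization of $BV$ through one-dimensional restrictions \cite[Section 3.11]{afp}.

Let $\partial^*X$ be the reduced boundary of $X$, which is rectifiable and has finite length. Let $Y$ be the Borel set of those points of $X$ at which $X$ has Lebesgue density zero. We use the slicing theorem for $BV$ functions \cite[Theorem 3.108]{afp}. For every $\nu$ and almost every $y$, it says the following. The jump points of $1_{X^\nu_y}$ are exactly the points of $\partial^*X$ on $\ell^\nu_y$. At every other point of $\ell^\nu_y$, the density of $X$ equals the continuous representative of $1_{X^\nu_y}$. Consequently, for almost every $y$:
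\begin{itemize}
\item the endpoints of the nondegenerate components of $X^\nu_y$ form the set $\partial^*X\cap\ell^\nu_y$;
\item the isolated points of $X^\nu_y$ form the set $Y\cap\ell^\nu_y$.
\end{itemize}
Define Borel measures on $\R^2$ by
$$\lambda_\nu(G):=\int_{\nu^\perp}\Big(\#(G\cap\partial^*X\cap\ell^\nu_y)+2\,\#(G\cap Y\cap\ell^\nu_y)\Big)\,\rd y .$$
Thus $\lambda_\nu$ counts the boundary points of the slices with the multiplicities $m$ of Lemma \ref{line}.

\smallskip
\emph{Step 2: combining directions.} Let $\chi_0,\dots,\chi_k$ be a partition and let $\nu_1,\dots,\nu_k$ be unit vectors. By Lemma \ref{ims},
$$\frac{\|f_j\|_{\epsilon_j}^2-|X|}{\epsilon_j}\geq\sum_{i=0}^k\frac1{\epsilon_j}\Big(\|\chi_if_j\|_{\epsilon_j}^2-\int_X\chi_i^2\Big)-O(\epsilon_j).$$
The term with $i=0$ is nonnegative. To the term with index $i\geq1$ we apply \eqref{slicing} in the direction $\nu_i$, Fatou's lemma and Lemma \ref{line} b). This gives
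$$\Lambda\geq\frac32\sum_{i=1}^k\int\chi_i^2\,\rd\lambda_{\nu_i}.$$
Taking $\chi_1=1$ shows that every $\lambda_\nu$ is finite, and hence inner regular. We can choose $\chi_i=1$ on prescribed disjoint compact sets. Therefore
\begin{equation}
\label{sup}
\sum_{i=1}^k\lambda_{\nu_i}(G_i)\leq\frac23\Lambda\qquad\text{for all disjoint Borel sets }G_1,\dots,G_k .
\end{equation}

\smallskip
\emph{Step 3: $Y$ has finite length.} Let $x\in Y$, and let $Q_r$ be the closed axis-parallel square with center $x$ and side $2r$. For small $r$, the continuum $X$ is not contained in $Q_r$. So the component of $X\cap Q_r$ which contains $x$ meets $\partial Q_r$. Its projection onto one of the coordinate axes then contains an interval $J$ of length $r$.

Consider the chords of $Q_r$ which are perpendicular to this axis and project into $J$. Each of them meets $X$. Those contained in $X$ project to a set of measure at most $|X\cap Q_r|/2r$. This is $o(r)$, because $x\in Y$. Each of the remaining chords contains a boundary point of its slice. Hence
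$$(\lambda_{e_1}+\lambda_{e_2})(Q_r)\geq r-o(r)\qquad\text{as }r\to0 .$$
So the one-dimensional density of the finite measure $\lambda_{e_1}+\lambda_{e_2}$ is bounded below on $Y$ by a positive absolute constant. By \cite[Theorem 2.56]{afp}, $\Hm(Y)<\infty$.

\smallskip
\emph{Step 4: integration over directions.} Split $Y$ into a rectifiable Borel set $Y_{\rm r}$ and a purely unrectifiable Borel set $Y_{\rm u}$ \cite[Theorem 15.6]{mattila}. Put
$$\vartheta:=\Hm|_{\partial^*X}+2\,\Hm|_{Y_{\rm r}},$$
and let $N$ be a Borel unit normal to the rectifiable set $\partial^*X\cup Y_{\rm r}$. The area formula gives $\lambda_\nu\geq|\nu\cdot N|\,\vartheta$ for every $\nu$. Equality holds whenever almost every line parallel to $\nu$ misses $Y_{\rm u}$. By Besicovitch's projection theorem \cite[Theorem 18.1]{mattila}, this is the case for almost every $\nu$.

Divide the unit circle into short arcs. Choose $\nu_i$ in the $i$-th arc, and let $G_i$ be the set on which $N$ lies in that arc. Apply \eqref{sup} and let the lengths of the arcs tend to zero. We obtain
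$$\vartheta(\R^2)\leq\tfrac23\Lambda .$$

Finally, $X$ is connected, so it has the same projections onto lines as $K=\conv X$. A nonempty slice with finitely many components has boundary points of total multiplicity at least $2$. Hence, for almost every $\nu$,
$$\int|\nu\cdot N|\,\rd\vartheta=\lambda_\nu(\R^2)\geq2\,|\mathrm{proj}_{\nu^\perp}K| .$$
Put $\nu=(\cos\alpha,\sin\alpha)$ and integrate over $\alpha\in[0,\pi]$. The left side gives $2\vartheta(\R^2)$. By Cauchy's formula the right side gives $2P(K)$. Thus $P(K)\leq\vartheta(\R^2)\leq\frac23\Lambda$.
\end{proof}

\section{Some remarks on stability and open cases}
\label{sec:remarks}

The identity \eqref{defect} also controls near-equality in Theorem \ref{sharp}.

\begin{prop}
Let $X\subset\R^2$ be a continuum of diameter $d>0$, and put $\delta=\frac\pi3\beta(X)-\M_X'(0)$. Then $\conv X$ lies within Hausdorff distance $Cd^{5/6}\delta^{1/6}$ of an ellipse, where $C$ is an absolute constant.
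\end{prop}

\begin{proof}
By scaling and translation we may assume that $d=1$ and $0\in X$. The case $\delta=0$ is Theorem \ref{sharp}, and the case $\delta\geq1$ is trivial. So let $0<\delta<1$.

By \eqref{chain} and \eqref{defect} there is a $w\in\mathcal{W}(X)$ with $\|\psi_w\|^2\leq C\delta$. Formula \eqref{moments} with $q(t)=t$ shows that $|\int x\,\rd w|\leq C$. Translate so that $\int x\,\rd w=0$. Then $a$ and $b=h$ are bounded and Lipschitz, with absolute constants.

Put $c=(a+b)/2$ and $Q(\theta)=\int(x\cdot\theta)^2\,\rd w$. Note that $h^2=(a^2+b^2)/2+(b-a)c$. Formula \eqref{moments} with $q(t)=t$ and $q(t)=t^2$ gives
$$\|c\|_{L^2(S^1)}+\|h^2-Q\|_{L^2(S^1)}\leq C\delta^{1/2}.$$
In particular, the quadratic form $Q$ has bounded coefficients. So $c$ and $h^2-Q$ are Lipschitz on $S^1$ with absolute constants, and it follows that $|c|+|h^2-Q|\leq C\delta^{1/3}$ everywhere.

For a suitable absolute constant $C'$, the form $Q+C'\delta^{1/3}|\theta|^2$ is therefore positive definite. Its square root is the support function of an ellipse, and it differs from $|h|$ by at most $C\delta^{1/6}$. Since $h\geq c\geq-C\delta^{1/3}$, it also differs from $h$ by at most $C\delta^{1/6}$.
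\end{proof}

Example \ref{segment} shows that our method cannot dispense with connectedness in general.

\begin{problem}
Is every ellipse determined by its magnitude function among all compact subsets of the plane?
\end{problem}

Theorem \ref{small} holds in every dimension. The restriction to $n\leq3$ in Theorem \ref{main} arises at large scales. For a smooth convex body, the first three coefficients of the expansion at infinity give $V_n$, $V_{n-1}$ and $V_{n-2}$, and these include $V_1$ only for $n\leq3$.

\begin{problem}
For $n\geq4$, is every ellipsoid in $\R^n$ determined by its magnitude function among smooth convex bodies?
\end{problem}

\end{document}
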